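\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Smooth copies in sets of positive measure]{Smooth copies of Cantor sets and sequences in sets of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The similarity problem of Paul Erd\H{o}s asks whether some infinite set of reals has an affine copy in every set of positive Lebesgue measure. Feng, Lai, and Xiong allowed bi-Lipschitz copies instead and found countable sets with this property. We show that a Cantor set can have it too, even with $\textup{C}^1$ maps arbitrarily close to affine ones, and that for sequences such as $2^{-2^n}$ the maps can be entire functions.
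\end{abstract}

\maketitle

\section{Introduction}

It goes back to Steinhaus \cite{Ste20} that a measurable subset of the real line of positive Lebesgue measure contains a similar copy of every finite set. One shrinks the finite set and slides it around a density point until it fits. Let us call $\cK\subset\R$ \emph{universal} for a class of maps if every measurable set of positive measure contains $\varphi(\cK)$ for some $\varphi$ from that class. In this terminology, Erd\H{o}s \cite{Erd74} asked the following in 1974.
\begin{quote}
\emph{Is it true that no infinite set is universal for non-constant affine maps?}
\end{quote}
Falconer \cite{Fal84} and Eigen \cite{Eig85} confirmed this for decreasing null sequences with $a_{n+1}/a_n\to1$, and Bourgain \cite{Bou87} for sums of three infinite sets. Kolountzakis \cite{Kol97} showed that almost all dilates of any given infinite set can be avoided. Geometric sequences were handled only recently, by OpenAI; see the exposition \cite{IY26}. Cantor sets satisfying thickness or dimension assumptions are treated in \cite{GLW23,SY}, and \cite{JLM25} is a survey.

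Feng, Lai, and Xiong \cite{FLX24} studied the same problem for bi-Lipschitz maps of the line. They proved that sequences with $a_{n+1}/a_n\to1$ are still not universal, whereas those with $\limsup a_{n+1}/a_n<1$ are. They also constructed a universal set with infinitely many accumulation points. All of their universal sets are countable, which leaves a basic question; to our knowledge it has remained open.
\begin{quote}
\emph{Can an uncountable set be universal for bi-Lipschitz maps?}
\end{quote}
We answer it affirmatively, with more regularity than is asked for.

\begin{theorem}\label{thm:cantor}
There exists a Cantor set $\cK\subset[0,1]$ with the following property. For every measurable $\cS\subseteq\R$ of positive measure, every $\varepsilon\in(0,1)$, and every sufficiently small $t>0$, there is a $\textup{C}^1$ function $\varphi\colon\R\to\R$ such that
\[ \varphi(\cK)\subseteq\cS \quad\text{and}\quad |\varphi'(y)-t|\leq\varepsilon t \text{ for all } y\in\R. \]
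\end{theorem}

Such a function is a bi-Lipschitz diffeomorphism. For comparison, Shmerkin and Yavicoli \cite{SY} associated with every Cantor set a set of full measure that contains almost no translate of any fixed bi-Lipschitz image of it. By Theorem \ref{thm:cantor}, the word ``almost'' cannot be removed from their result.

Our argument only uses the lengths of the gaps of $\cK$, and we can say exactly which lengths guarantee universality. Call a sequence of positive numbers \emph{sparse} if there is an integer $M$ such that every interval $(r/2,r]$ contains at most $M$ of its terms, counted with multiplicity.

\begin{theorem}\label{thm:gaps}
Let $g_1\geq g_2\geq\cdots$ be a summable sequence of positive numbers.
\begin{itemize}
\item[(a)] If the sequence is sparse, then every compact null set whose gaps have lengths $g_1,g_2,\ldots$ has the property from Theorem \ref{thm:cantor}.
\item[(b)] If it is not sparse, then some compact null set with these gap lengths is not universal even for bi-Lipschitz maps.
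\end{itemize}
\end{theorem}

One might suspect that these positive results depend on the possibility of modifying $\varphi$ near one point while leaving it intact elsewhere. This suggests another question.
\begin{quote}
\emph{Can an infinite set be universal for injective real-analytic maps?}
\end{quote}
An analytic function is determined by its values on any convergent sequence of distinct points in its domain, so no local modifications are available. The answer is nevertheless positive again.

\begin{theorem}\label{thm:entire}
Let $\lambda>1$ and let $a_1,a_2,\ldots\in(0,1)$ satisfy $a_{n+1}\leq a_n^\lambda$ for every $n$. For every measurable $\cS\subseteq\R$ of positive measure and every $\varepsilon\in(0,1)$, there exist $t>0$ and an entire function $\varphi$, real on $\R$, such that
\[ \varphi(a_n)\in\cS \text{ for all } n \quad\text{and}\quad |\varphi'(z)-t|\leq\varepsilon t \text{ for all } |z|\leq1. \]
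\end{theorem}

In particular, this applies to $a_n=2^{-2^n}$. A proof of Erd\H{o}s's conjecture for this sequence would therefore have to distinguish affine maps from entire functions that are arbitrarily close to them.

Our starting point is the method that Kova\v{c} and Predojevi\'{c} \cite{KP24} devised for finding cyclic quadrilaterals of unit area. They first locate a degenerate configuration, in which two vertices coincide at a density point. Then they pull the two vertices apart by a map with controlled Jacobian, and a comparison of measures shows that both can remain in the set. Koizumi \cite{Koi25} used area-preserving maps in a similar way. We begin with a single point and split it infinitely many times. Any fixed loss of measure per splitting would now be fatal, so the main task is to make the losses summable. For Theorem \ref{thm:gaps} this is done with maps that preserve the measure of $\cS$ itself.

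The remaining tools are standard: a stopping-time decomposition in the spirit of Carleson \cite{Car62}, monotone rearrangement, and Newton's interpolation formula. Part (b) of Theorem \ref{thm:gaps} is an adaptation of the periodic construction from \cite{Eig85,Fal84,FLX24}.

\subsection{What is not proved}
Both constructions use infinitely many free parameters, so they do not decide the original question on affine maps. Also, Theorem \ref{thm:gaps} characterizes the gap lengths for which \emph{every} arrangement is universal. It does not classify the individual universal sets.

\subsection{Notation}
The Lebesgue measure of $\cS\subseteq\R$ is denoted by $|\cS|$, and $\cS$ is \emph{null} if $|\cS|=0$. A \emph{Cantor set} is a non-empty, compact, nowhere dense set without isolated points. The \emph{gaps} of a compact set are the bounded components of its complement. A \emph{dyadic interval} has the form $[j2^{-k},(j+1)2^{-k})$ with $j,k\in\Z$. A map $f\colon\R\to\R$ is \emph{bi-Lipschitz} with constant $L$ if $L^{-1}|x-y|\leq|f(x)-f(y)|\leq L|x-y|$ for all $x,y$.

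\section{Proof of Theorems \ref{thm:cantor} and \ref{thm:gaps}}

Let us first deduce Theorem \ref{thm:cantor} from Theorem \ref{thm:gaps}(a). Enumerate the rationals as $q_1,q_2,\ldots$ and let $\cK$ be the closure of the range of the function
\[ H(u):=\sum_{n\,:\,q_n<u}2^{-n}, \qquad u\in\R. \]
The intervals $(H(q_n),H(q_n)+2^{-n})$ are distinct gaps of $\cK\subset[0,1]$ and have total length $1$. Hence $\cK$ is null and has no other gaps. It has no isolated points, because $H$ is strictly increasing and left-continuous. Thus $\cK$ is a Cantor set with a sparse sequence of gap lengths.

We turn to Theorem \ref{thm:gaps}(a). After translating $\cS$, we can choose a compact set $\cE\subseteq\cS\cap[0,1)$ of positive measure. The following lemma supplies the maps that split a point of $\cE$ into two points at roughly a prescribed distance $\ell$.

\begin{lemma}\label{lm:transport}
For every $0<\eta\leq1/10$ there is a non-increasing integrable function $b_\eta\colon(0,1]\to[0,\infty)$ such that the following holds. For every $\ell\in(0,1]$ there exist a Borel set $\cD\subseteq\cE$ and a Borel map $T\colon\cD\to\cE$ with three properties.
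\begin{itemize}
\item For every $x\in\cD$,
\begin{equation}\label{eq:displacement}
|T(x)-x-\ell|\leq4\eta\ell.
\end{equation}
\item For every Borel set $\cN\subseteq\R$,
\begin{equation}\label{eq:preserving}
|T^{-1}(\cN)|\leq|\cN|.
\end{equation}
\item The discarded set satisfies
\begin{equation}\label{eq:loss}
|\cE\setminus\cD|\leq\ell\,b_\eta(\ell).
\end{equation}
\end{itemize}
\end{lemma}

Translation by $\ell$ has the first two properties, but the measure that it discards can tend to $0$ arbitrarily slowly with $\ell$. The integrability of $b_\eta$ is what makes the losses summable over all scales.

\begin{proof}[Proof of Lemma \ref{lm:transport}]
For a dyadic interval $I\subseteq[0,1)$ write $\rho(I):=|\cE\cap I|/|I|$. We define \emph{stopping intervals} recursively, starting from $[0,1)$. The \emph{successors} of a stopping interval $Q$ are the maximal dyadic intervals $I\subset Q$ such that
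\begin{equation}\label{eq:stop}
|\rho(I)-\rho(Q)|>\eta\rho(Q),
\end{equation}
and they are again declared to be stopping intervals. An interval with $\rho(Q)=0$ has no successors. Let $\mathcal{F}$ be the family of all stopping intervals other than $[0,1)$, and for $I\in\mathcal{F}$ let $\widehat{I}$ be the interval of which $I$ is a successor. The dyadic parent of $I$ does not satisfy \eqref{eq:stop} with $Q=\widehat I$, so
\begin{equation}\label{eq:parent}
\rho(I)\leq2(1+\eta)\rho(\widehat{I})\leq3\rho(\widehat{I}).
\end{equation}

We claim that
\begin{equation}\label{eq:packing}
\sum_{I\in\mathcal{F}}|I|\,\rho(\widehat{I})\leq\frac{2}{\eta^2}.
\end{equation}
Put $\Phi(u):=u\log u$, with $\Phi(0):=0$, and $\Psi(u):=\Phi(u)-u+1$. The function $\Psi$ is convex, vanishes at $1$ together with its derivative, and satisfies $\Psi''\geq1/2$ on $(0,2]$. Therefore $\Psi\geq0$, and $\Psi(u)\geq\eta^2/4$ whenever $|u-1|\geq\eta$.

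Fix a positive integer $k$. For each stopping interval $Q$ with $|Q|\geq2^{-k}$, let $\mathcal{P}(Q)$ be the partition of $Q$ into its successors of length at least $2^{-k}$ and the remaining dyadic intervals of length $2^{-k}$. If $\rho(Q)>0$, then the identity $\sum_{I\in\mathcal{P}(Q)}|I|\rho(I)=|Q|\rho(Q)$ gives
\begin{align*}
\sum_{I\in\mathcal{P}(Q)}|I|\Phi(\rho(I))-|Q|\Phi(\rho(Q))
&=\sum_{I\in\mathcal{P}(Q)}|I|\rho(Q)\Psi\Big(\frac{\rho(I)}{\rho(Q)}\Big)\\
&\geq\frac{\eta^2}{4}\sum_{\widehat{I}=Q,\ |I|\geq2^{-k}}|I|\rho(Q).
\end{align*}
If $\rho(Q)=0$, then the first and the last expression both vanish. When we sum over $Q$, the left-hand sides telescope to
\[ \sum_{|J|=2^{-k}}|J|\Phi(\rho(J))-\Phi(|\cE|)\leq\frac1e, \]
since $-1/e\leq\Phi\leq0$ on $[0,1]$. Letting $k\to\infty$ proves \eqref{eq:packing}. Consequently, the non-increasing function
\[ b_\eta(\ell):=1+4\sum_{I\in\mathcal{F},\ |I|>\eta\ell/2}\rho(\widehat{I}) \]
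has integral at most $1+16/\eta^3$ over $(0,1]$.

Now fix $\ell$ and let $h$ be the power of $2$ with $\eta\ell/2<h\leq\eta\ell$. Label each dyadic interval $J\subseteq[0,1)$ of length $h$ by the smallest stopping interval $Q$ containing it. By the definition of successors,
\begin{equation}\label{eq:cell}
(1-\eta)\rho(Q)\leq\rho(J)\leq(1+\eta)\rho(Q).
\end{equation}
A \emph{run} is a maximal interval composed of consecutive intervals $J$ with the same label. The runs partition $[0,1)$, and we define $T$ on each of them separately. Runs whose label has density $0$ meet $\cE$ in a null set and are simply discarded.

Let $R$ be a run with label $Q$, where $\rho(Q)>0$, and put
\[ m:=\ell\rho(Q),\qquad \mu:=|\cE\cap R|,\qquad G(x):=|\cE\cap R\cap(-\infty,x]|. \]
For $0<u\leq\mu$ let $G^{-1}(u):=\min\{y:G(y)\geq u\}$. This point belongs to the closure of $R$, and also to $\cE$, because $\cE$ is closed. The map $G$ sends the Lebesgue measure on $\cE\cap R$ to the Lebesgue measure on $[0,\mu]$, and $G^{-1}$ sends it back. Define
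\[ T(x):=G^{-1}(G(x)+m)\quad\text{for } x\in\cE\cap R \text{ with } G(x)\leq\mu-m, \]
and let $\cD$ consist of all such points $x$ from all runs. Then
\[ |T^{-1}(\cN)\cap R|\leq|\cN\cap\cE\cap R|, \]
and summation over the runs gives \eqref{eq:preserving}.

Next, write $s:=T(x)-x>0$. The part of $\cE$ inside $[x,T(x)]$ has measure exactly $\ell\rho(Q)$. Up to endpoints, that segment is covered by intervals $J\subseteq R$ of total length at most $s+2h$, and it contains such intervals of total length at least $s-2h$. Hence \eqref{eq:cell} yields
\[ (1-\eta)(s-2h)\leq\ell\leq(1+\eta)(s+2h), \]
which implies \eqref{eq:displacement}.

Finally, a run with label $Q$ contributes at most $\ell\rho(Q)$ to $|\cE\setminus\cD|$. The runs with this label are the components of what is left of $Q$ after removing its successors of length at least $h$. If there are $k$ such successors, then there are at most $k+1$ runs. Therefore
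\[ |\cE\setminus\cD|\leq\ell\bigg(1+\sum_{I\in\mathcal{F},\ |I|\geq h}\big(\rho(I)+\rho(\widehat{I})\big)\bigg)\stackrel{\eqref{eq:parent}}{\leq}\ell\,b_\eta(\ell). \qedhere \]
\end{proof}

Let $\cK$ be a compact null set with gaps $(u_n,v_n)$ of lengths $g_n$ for $n\geq1$, and put $v_0:=\min\cK$. Let $M$ be as in the definition of sparseness. Grouping the terms dyadically we get
\begin{equation}\label{eq:tail}
\sum_{m\geq n}g_m\leq2Mg_n.
\end{equation}
Removing the first $n$ gaps from $[\min\cK,\max\cK]$ leaves $n+1$ closed, possibly degenerate, intervals with left endpoints $v_0,\ldots,v_n$. We call them the \emph{pieces of order $n$}. Their lengths are at most $\sum_{m>n}g_m$, so the points $v_n$ are dense in $\cK$.

For $n\geq1$ let $v_{p(n)}$ be the largest of the points $v_0,\ldots,v_{n-1}$ lying to the left of $v_n$, and put $\ell_n:=v_n-v_{p(n)}$. The segment $[v_{p(n)},v_n]$ contains the $n$-th gap and none of the earlier ones. Since $\cK$ is null, \eqref{eq:tail} gives
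\begin{equation}\label{eq:ell}
g_n\leq\ell_n\leq2Mg_n.
\end{equation}
It follows that every interval $(r/2,r]$ contains at most $4M^2$ of the numbers $\ell_n$, and the same is true of the numbers $t\ell_n$ for any $t>0$.

If $b$ is non-negative and non-increasing and $\ell\in(r/2,r]$, then $\ell b(\ell)\leq4\int_{r/4}^{r/2}b$. Applying this with $r=\delta,\delta/2,\delta/4,\ldots$ we obtain
\begin{equation}\label{eq:sumloss}
\sum_{n\,:\,t\ell_n\leq\delta}t\ell_n\,b_\eta(t\ell_n)\leq16M^2\int_0^\delta b_\eta \qquad\text{for } 0<\delta\leq1.
\end{equation}
For $j\geq0$ define
\[ \eta_j:=\frac{2^{-j}\varepsilon}{32M(M+1)}. \]
By integrability we can choose $1\geq\delta_0>\delta_1>\cdots$, tending to $0$, such that
\begin{equation}\label{eq:deltas}
16M^2\int_0^{\delta_j}b_{\eta_j}\leq2^{-j-2}|\cE|.
\end{equation}

Take any $t>0$ with $t(\max\cK-\min\cK)\leq\delta_0$. For each $n\geq1$ let $j(n)$ be the index with $\delta_{j(n)+1}<t\ell_n\leq\delta_{j(n)}$, so that $j(n)\to\infty$. Let $T_n\colon\cD_n\to\cE$ be the map from Lemma \ref{lm:transport} for the parameters $\eta_{j(n)}$ and $t\ell_n$. From \eqref{eq:loss}, \eqref{eq:sumloss}, and \eqref{eq:deltas} we conclude
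\begin{equation}\label{eq:total}
\sum_{n\geq1}|\cE\setminus\cD_n|\leq\frac{|\cE|}{2}.
\end{equation}

We are ready to perform the splittings. For $x\in\cE$ put
\[ z_0(x):=x,\qquad z_n(x):=T_n\big(z_{p(n)}(x)\big), \]
whenever this is defined. By \eqref{eq:preserving} and induction, $|z_n^{-1}(\cN)|\leq|\cN|$ for every $n$ and every Borel set $\cN$. If $n$ is the first index for which $z_n(x)$ is undefined, then $z_{p(n)}(x)\in\cE\setminus\cD_n$. By \eqref{eq:total}, the points $x$ for which such an index exists have measure at most $|\cE|/2$. We can thus fix $x\in\cE$ such that all $z_n=z_n(x)$ are defined. They belong to $\cE$, and \eqref{eq:displacement} and \eqref{eq:ell} allow us to write
\begin{equation}\label{eq:errors}
z_n-z_{p(n)}=t(\ell_n+e_n),\qquad |e_n|\leq8M\eta_{j(n)}g_n.
\end{equation}

It remains to interpolate $v_n\mapsto z_n$ by a $\textup{C}^1$ function. For $n\geq1$ let $[v_n,w_n]$ be the piece of order $n$ that begins at $v_n$. The component of $\R\setminus\cK$ immediately to its right is either unbounded or one of the first $n-1$ gaps, so its length is at least $g_n$. Choose a $\textup{C}^1$ function $\chi_n\colon\R\to[0,1]$ that equals $1$ on $[v_n,w_n+g_n/2]$, vanishes outside $(u_n,w_n+g_n)$, and satisfies $|\chi_n'|\leq4/g_n$. On $\cK$ it coincides with the indicator function of $[v_n,w_n]$.

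Observe that $\chi_n(v_0)=0$ and that, for $n,k\geq1$,
\begin{equation}\label{eq:dual}
\chi_n(v_k)-\chi_n(v_{p(k)})=\begin{cases}1&\text{if } n=k,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, for $n<k$ the two points lie in the same piece of order $n$. For $n\geq k$ we use the fact that $[v_n,w_n]$ contains $v_n$ but none of $v_0,\ldots,v_{n-1}$.

Next, we claim that at most $M+1$ of the derivatives $\chi_n'$ are non-zero at any point $y$. If $\chi_n'(y)\neq0$, then $y\in(u_n,v_n)$ or $y\in(w_n+g_n/2,w_n+g_n)$. The first alternative holds for at most one $n$. In the second one, $w_n$ is the left endpoint $w$ of the component of $\R\setminus\cK$ containing $y$, and $y-w<g_n<2(y-w)$. By sparseness, this holds for at most $M$ indices $n$.

Together with \eqref{eq:errors}, the claim gives
\begin{equation}\label{eq:derivative}
\sum_{n\geq N}|e_n\chi_n'(y)|\leq32M(M+1)\sup_{n\geq N}\eta_{j(n)}
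\end{equation}
for every $y\in\R$ and $N\geq1$. The right-hand side is at most $\varepsilon$ and tends to $0$ as $N\to\infty$. Since also $\sum_n|e_n|<\infty$, the function
\[ \varphi(y):=x+t\Big(y-v_0+\sum_{n\geq1}e_n\chi_n(y)\Big) \]
is continuously differentiable and satisfies $|\varphi'-t|\leq\varepsilon t$. We have $\varphi(v_0)=z_0$, so \eqref{eq:errors} and \eqref{eq:dual} show inductively that $\varphi(v_k)=z_k\in\cE$ for every $k$. The points $v_k$ are dense in $\cK$ and $\cE$ is closed, whence $\varphi(\cK)\subseteq\cE\subseteq\cS$. This proves part (a).

For part (b) we arrange the gaps monotonically, by taking
\[ s_n:=\sum_{m\geq n}g_m,\qquad \cK:=\{0\}\cup\{s_n:n\geq1\}. \]
For every $k\geq4$ there is $r_k>0$ such that $(r_k/2,r_k]$ contains the lengths of $8^k$ consecutive gaps. Put
\[ L_k:=\frac{8^kr_k}{4k}\leq s_1,\qquad \mathcal{O}_k:=\bigcup_{j\in\Z}\big(jL_k,\,jL_k+2kr_k\big). \]
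The set $\mathcal{O}_k$ is periodic with density $8k^2/8^k$, so
\[ \sum_{k\geq4}|\mathcal{O}_k\cap[0,s_1]|\leq2s_1\sum_{k\geq4}\frac{8k^2}{8^k}<\frac{s_1}{2}. \]
Thus $\cS:=[0,s_1]\setminus\bigcup_{k\geq4}\mathcal{O}_k$ has positive measure.

Let $f$ be bi-Lipschitz with constant at most $k$, where $k\geq4$. It maps the endpoints of the chosen $8^k$ gaps to a chain of points with steps at most $kr_k$, whose first and last points are at least $2L_k$ apart. A whole component of $\mathcal{O}_k$ lies between those two points, and it is too long for the chain to step over. Hence $f(\cK)\not\subseteq\cS$, which proves part (b).

\section{Proof of Theorem \ref{thm:entire}}

We will move the points $x+a_n$ into the set one at a time, using the polynomials
\[ P_m(z):=z\prod_{k<m}(z-a_k). \]
Adding a multiple of $P_m$ does not disturb the values at $a_1,\ldots,a_{m-1}$, but it does affect all later ones. We begin by quantifying this effect.

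Put $q:=a_1^{\lambda-1}<1$, $c:=\prod_{j\geq1}(1-q^j)>0$, and $\kappa:=\lambda/(\lambda-1)$. For $k<m$ we have $a_m/a_k\leq q^{m-k}$ and $a_k\geq a_m^{\lambda^{k-m}}$. Consequently,
\begin{equation}\label{eq:diagonal}
|P_m(a_m)|\geq c\,a_m^{\kappa},
\end{equation}
and for $n>m$ the number
\[ \theta_{m,n}:=\frac{P_m(a_n)}{P_m(a_m)}=\frac{a_n}{a_m}\prod_{k<m}\frac{1-a_n/a_k}{1-a_m/a_k} \]
satisfies
\begin{equation}\label{eq:theta}
0<\theta_{m,n}\leq\frac{a_n}{c\,a_m}.
\end{equation}
In particular, $\Theta_n:=\sum_{m<n}\theta_{m,n}\leq nc^{-1}a_{n-1}^{\lambda-1}$ for $n\geq2$. Since $a_n\leq a_1^{\lambda^{n-1}}$, we can fix a positive integer $N$ such that
\begin{equation}\label{eq:N}
a_N\leq\frac14,\qquad \sum_{n>N}n\Theta_n\leq\frac1{100},\qquad \sum_{n>N}n2^na_n\leq c\varepsilon.
\end{equation}
Let $h_n$ be the power of $2$ with $a_n^{\kappa+1}/2<h_n\leq a_n^{\kappa+1}$, and put
\[ B:=1+\frac{\log(\kappa+2)}{\log\lambda},\qquad \delta:=\frac{1}{2(N+1+2B)}. \]
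By the Lebesgue density theorem and inner regularity, there exist an increasing affine map $A(y)=y_0+ty$ and a compact set $\cE\subseteq[0,2]$ such that
\begin{equation}\label{eq:dense}
A(\cE)\subseteq\cS,\qquad |[0,2]\setminus\cE|<\delta.
\end{equation}

For $n>N$ we recursively define two functions on $[0,1)$: the \emph{position} $y_n$ of the $n$-th point before its correction, and the \emph{correction} $d_n$. First set
\begin{equation}\label{eq:position}
y_n(x):=x+a_n+\sum_{N<m<n}\theta_{m,n}d_m(x).
\end{equation}
Then choose a \emph{target} $\tau_n(J)$ for each dyadic interval $J\subset[0,1)$ of length $h_n$. If some point of $\cE$ is within $h_n$ of a point of $y_n(J)$, let $\tau_n(J)$ be such a point of $\cE$. Otherwise, let it be any point of $y_n(J)$. Finally, put
\[ d_n(x):=\tau_n(J)-y_n(x)\qquad\text{for } x\in J. \]

We claim that, on every such $J$, the function $y_n$ is affine with slope in $[3/4,1]$, and that
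\begin{equation}\label{eq:correction}
|d_n|\leq2h_n.
\end{equation}
Indeed, by induction each $d_m$ with $N<m<n$ is affine on dyadic intervals of length $h_m\geq h_n$, with slope in $[-1,0]$. Hence the slope of $y_n$ lies in $[1-\Theta_n,1]$. The interval $y_n(J)$ therefore has length at most $h_n$, which gives \eqref{eq:correction}. Moreover, \eqref{eq:theta}, \eqref{eq:N}, and \eqref{eq:correction} imply
\[ |y_n(x)-x-a_n|\leq\frac{2a_n}{c}\sum_{m>N}a_m^{\kappa}\leq a_n, \]
so that
\begin{equation}\label{eq:near}
0\leq y_n(x)-x\leq2a_n\leq\frac12.
\end{equation}

The earlier corrections depend on $x$. We need to know that they cannot compress a large set of points $x$ into a small set of positions.

\begin{lemma}\label{lm:injective}
For every $n>N$ there is a Borel set $\mathcal{X}_n\subseteq[0,1)$ with $|\mathcal{X}_n|\leq12n\Theta_n$ such that, for every Borel set $\cN\subseteq\R$,
\[ \big|\{x\in[0,1)\setminus\mathcal{X}_n:y_n(x)\in\cN\}\big|\leq\frac43|\cN|. \]
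\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:injective}]
Let $\mathcal{X}_n$ consist of the points of $[0,1)$ that are within $6\Theta_nh_m$ of $h_m\Z$ for some $m$ with $N<m<n$. Each $m$ contributes measure at most $12\Theta_n$. Since $y_n$ is piecewise affine with slopes at least $3/4$, it suffices to show that it is injective outside $\mathcal{X}_n$.

Suppose that $x<x'$ and $y_n(x)=y_n(x')$. Whenever $x$ and $x'$ lie in the same dyadic interval of length $h_k$, we have $d_k(x')-d_k(x)\geq-(x'-x)$. If this were the case for all $k$ with $N<k<n$, then \eqref{eq:position} would give $y_n(x')>y_n(x)$. Let $m$ be the first index for which it is not the case. Using \eqref{eq:correction} for $k\geq m$ we obtain
\[ 0=y_n(x')-y_n(x)\geq(1-\Theta_n)(x'-x)-4\Theta_nh_m, \]
so $x'-x\leq6\Theta_nh_m$. There is a point of $h_m\Z$ in $[x,x']$, and thus $x,x'\in\mathcal{X}_n$.
\end{proof}

Now consider the sets of positions that are close to $\cE$, but too far from it to be corrected:
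\[ \mathcal{U}_n:=\{y\in[0,2]:h_n<\dist(y,\cE)\leq2a_n\},\qquad n>N. \]
If $\mathcal{U}_n$ and $\mathcal{U}_{n+j}$ have a common point, where $j\geq0$, then
\[ a_n^{\kappa+1}<2h_n<4a_{n+j}\leq4a_n^{\lambda^j}\leq a_n^{\lambda^j-1}, \]
which forces $\lambda^j<\kappa+2$. Hence each point belongs to at most $B$ of these sets. They are all disjoint from $\cE$, so \eqref{eq:dense} gives
\begin{equation}\label{eq:overlap}
\sum_{n>N}|\mathcal{U}_n|\leq B\delta.
\end{equation}

Discard every $x\in[0,1)$ such that one of the points $x,x+a_1,\ldots,x+a_N$ is not in $\cE$, or such that $y_n(x)\in\mathcal{U}_n$ for some $n>N$. By \eqref{eq:N}, \eqref{eq:dense}, \eqref{eq:overlap}, and Lemma \ref{lm:injective}, the discarded set has measure at most
\[ (N+1)\delta+\frac{12}{100}+\frac43B\delta<1. \]
Fix a point $x$ that has not been discarded. Since $x\in\cE$, estimate \eqref{eq:near} shows that $y_n(x)\in[0,2]$ and $\dist(y_n(x),\cE)\leq2a_n$. As $y_n(x)\notin\mathcal{U}_n$, this distance is in fact at most $h_n$. By the choice of the targets,
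\begin{equation}\label{eq:inE}
y_n(x)+d_n(x)\in\cE\qquad\text{for every } n>N.
\end{equation}

Finally, define
\[ \psi(z):=x+z+\sum_{m>N}\frac{d_m(x)}{P_m(a_m)}P_m(z). \]
By \eqref{eq:diagonal} and \eqref{eq:correction}, the coefficient of $P_m$ has absolute value at most $2a_m/c$. We also have $|P_m(z)|\leq(|z|+1)^m$, so the series converges uniformly on compact subsets of $\mathbb{C}$. Thus $\psi$ is entire and real on $\R$. For $|z|\leq1$ we have $|P_m'(z)|\leq m2^{m-1}$, and \eqref{eq:N} gives $|\psi'(z)-1|\leq\varepsilon$.

Recall that $P_m(a_n)=0$ for $m>n$. Therefore $\psi(a_n)=x+a_n\in\cE$ for $n\leq N$, while for $n>N$ we get $\psi(a_n)=y_n(x)+d_n(x)$, which belongs to $\cE$ by \eqref{eq:inE}. The function $\varphi(z):=y_0+t\psi(z)$ has all the properties required in Theorem \ref{thm:entire}.

\end{document}
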